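# Sharp bounds for the dilatation of point-pushing maps

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $S=S_{g,n}$ with $3g+n>3$. By Kra's theorem, pushing a point around a closed curve $\gamma$ gives a pseudo-Anosov class $f$ exactly when $\gamma$ fills $S$. Write $\lambda=\lambda_\gamma$ for its dilatation and $k=i(\gamma)$ for the self-intersection number.

**Previous work.** Dowdall [D] proved
$$(k+1)^{1/5}\le\lambda\le 9^k,$$
with $\gamma$ primitive in the lower bound. Aougab's 2025 survey [A] presents this as the most robust result to date. For the least point-pushing dilatation on a closed surface, Aougab and Taylor [AT] gave an upper bound, made explicit by Loving [L] as $576g^4$. On punctured spheres, Zhang [Z] gave an upper bound quadratic in $n$. For a different measure of complexity, Boyland and Harrington [BH] showed that the maximal entropy per standard generator on a punctured disc tends to $\log 3$.

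Zhang [Z, Theorem 3.1] also states $\lambda\ge 2k+1$ for primitive $\gamma$, and deduces $\lambda\ge 4g-1$ on closed surfaces. His argument has a gap. It counts dragged strands and treats all of them as essential, so that a return to a crossing picks up twice the number carried on the previous visit. The base point is arbitrary, so this rule would apply at both visits to every crossing. It would then give $\lambda\ge(1+2\lambda^{-1/2})^{2k}$, and hence $\lambda\gtrsim k^2/\log^2k$. This contradicts Dowdall's examples with $\lambda<11^gk$. Strands therefore do cancel, and I do not use Zhang's statement.

For $k\ge 2$, let $\Lambda_k$ be the unique solution greater than $3$ of
$$\Lambda=\Big(\frac{3\Lambda-1}{\Lambda-3}\Big)^k .$$
Then $\Lambda_k=3^k+\frac83k+o(1)$. Throughout, $C$ denotes universal constants.

**Theorem 1.** Every filling curve satisfies
$$2k-Ck^{7/8}\le\lambda_\gamma\le\Lambda_k .$$
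For every $k\ge2$, the upper bound is attained, and there is a filling curve with $\lambda_\gamma\le 2k+C\sqrt k$.

Thus the largest dilatation with $k$ self-intersections is exactly $\Lambda_k$, and the smallest is $(2+o(1))k$.

**Theorem 2.** Let $m=|\chi(S)|$. Every filling curve satisfies
$$\lambda_\gamma\ge(1+\lambda_\gamma^{-1/2})^{2m},\qquad\text{hence}\qquad \lambda_\gamma\ge(1-o(1))\frac{m^2}{\log^2m}.$$
Every $S$ carries a filling curve with $\lambda_\gamma\le Cm^2/\log^2(m+1)$.

In particular, the least entropy in the point-pushing subgroup of a closed surface is
$$2\log g-2\log\log g+O(1).$$

I prove Zhang's inequality only asymptotically. The exact upper bound, the optimality of the coefficient $2$, and both bounds in Theorem 2 go beyond the results above even if his inequality is granted.

The idea of following marked points in the universal cover and turning at crossings is Dowdall's. Lemma 5 is also similar in spirit to the forcing theory of Le Calvez and Tal.

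### Standard facts

For an essential simple closed curve $\delta$, the sequence $\lambda^{-N}f^N(\delta)$ converges to a positive multiple of the unstable measured lamination $\mu$. This lamination meets every essential curve and every essential ideal arc. For any ideal arc $c$, we have $i(f^Nc,c)=O(\lambda^N)$. See [FLP]. Filling in punctures cannot increase intersection numbers, so it cannot increase the dilatation.

**Lemma 3.** A generic closed curve is in minimal position and fills if each complementary region is either a once-punctured disc or a disc with at least four corners.

*Proof.* Combinatorial Gauss–Bonnet excludes monogons and bigons in the universal cover. So lifts are embedded, and any two meet at most once. Triangle moves preserve this property and the topological types of the regions.

Any system of curves can be put in minimal position by Reidemeister moves that never increase the number of crossings [GS]. During such moves, our curve undergoes only triangle moves. It is therefore minimal, and any curve that can be made disjoint from it is homotopic into a disc or a once-punctured disc. ∎

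## 2. The exact upper bound

Put $\gamma$ in generic minimal position and puncture every unpunctured region. By Lemma 3 it still fills, and $\lambda$ has not decreased. So we may assume that every region is a once-punctured disc.

The ideal arcs dual to the $2k$ edges of $\gamma$ cut $S$ into $k$ ideal quadrilaterals. Let the point travel around $\gamma$ with period $1$. It crosses the arcs $c_j$ at times $t_j$, where $j\in\mathbb Z$ and $c_{j+2k}=c_j$. Between $t_j$ and $t_{j+1}$ it lies in a quadrilateral $Q_j$.

Let $j^*$, with $j-2k<j^*<j$, index the previous visit to $Q_j$. The sides of $Q_j$, in cyclic order, are
$$c_j,\quad c_{j^*},\quad c_{j+1},\quad c_{j^*+1}.$$

Transport $\mu$ by the pushing isotopy. Let $x_j>0$ be the measure of $c_j$ during the time interval $(t_j-1,t_j)$. Then $x_{j+2k}=\lambda x_j$.

**Lemma 4.** For every $j$, we have $x_j\le x_{j+1}$ and
$$(\lambda-1)x_{j+1}\le(\lambda+1)x_j+2\lambda x_{j^*}.\tag{1}$$

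*Proof.* Fix a time in $(t_j,t_{j+1})$, puncture at the moving point, and realize everything geodesically. For a side $c$ of $Q_j$, let $c'$ be the arc in $Q_j$ with the same ends that passes on the other side of the point. The arcs $c_j,c_j',c_{j+1},c_{j+1}',c_{j^*}$ have respective measures
$$\lambda x_j,\quad x_j,\quad x_{j+1},\quad\lambda x_{j+1},\quad\lambda x_{j^*}.$$

In the punctured bigon between $c$ and $c'$, a leaf segment either crosses the bigon or returns to its starting side around the point. Returning segments cannot be based on both sides. So those based on $c_j$ have measure $(\lambda-1)x_j/2$, and those based on $c_{j+1}'$ have measure $(\lambda-1)x_{j+1}/2$. Each segment of the first kind separates the point from $c_{j+1}$ in $Q_j$, so it contains a segment of the second kind. Hence $x_j\le x_{j+1}$.

Let $\ell$ and $\ell'$ be the ideal loops in $Q_j$ around the point, based at the vertices $c_j\cap c_{j^*}$ and $c_{j^*}\cap c_{j+1}$. The measures of the sides of an ideal triangle satisfy the triangle inequalities. Apply these in turn to the triangles
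$$(c_{j+1},c_{j+1}',\ell'),\quad(c_{j^*},c_{j^*}',\ell'),\quad(c_{j^*},c_{j^*}',\ell),\quad(c_j,c_j',\ell).$$
We obtain
$$(\lambda-1)x_{j+1}\le\mu(\ell')\le\mu(\ell)+2\lambda x_{j^*}\le(\lambda+1)x_j+2\lambda x_{j^*}.\qquad∎$$

### Proof that $\lambda\le\Lambda_k$

We may assume $\lambda>3$. Put
$$\rho_j=\frac{x_{j+1}}{x_j},\qquad h(s)=\frac{\lambda+1+2s}{\lambda-1},\qquad s_0=\frac{\lambda+1}{\lambda-3}.$$
Note that $h(s_0)=s_0$.

Let $i<j<i+2k$ be the two visits to a crossing, and put $s=x_j/x_i$. Lemma 4 gives
$$\rho_i\le\min\{s,h(s)\},\qquad\rho_j\le\min\{\lambda/s,h(\lambda/s)\}.$$
By symmetry, assume $s\le\sqrt\lambda$. The function $s\,h(\lambda/s)$ is increasing, while $h(s)h(\lambda/s)$ is decreasing for $s\le\sqrt\lambda$. Use the first when $s\le s_0$ and the second when $s\ge s_0$. In either case,
$$\rho_i\rho_j\le s_0\,h(\lambda/s_0)=\frac{3\lambda-1}{\lambda-3}.$$
The product of the $\rho_j$ over one period is $\lambda$, so $\lambda\le\big(\frac{3\lambda-1}{\lambda-3}\big)^k$. The right side decreases in $\lambda$, so $\lambda\le\Lambda_k$. ∎

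### The bound is attained

Let $\gamma$ be a circle on the sphere with $k\ge2$ small curls on the same side. Puncture all $k+2$ regions. We show that (1) is an equality, using a special case of Dowdall's train-track move.

Call a simple closed curve *standard* just after time $t_j$ if the following hold.

- It has $W_j\ge1$ nested arcs in $Q_j$ running from $c_j$ to itself around the point. Their endpoints are the $2W_j$ points of the curve on $c_j$ nearest to the vertex $c_j\cap c_{j^*+1}$.
- Every other arc, in every quadrilateral, joins the side through which the point last left that quadrilateral to a different side.

A standard curve forms no bigons with the $c_i$, so it realizes its intersection numbers with them. An essential standard curve exists: just after the point leaves a curl, take the curve surrounding the point and the puncture of that curl.

Suppose $Q_j$ contains $u$ arcs from $c_{j^*+1}$ to $c_j$, and $a$ arcs from $c_{j^*+1}$ to $c_{j^*}$. Push the point diagonally across $Q_j$, leaving through $c_{j+1}$ next to the vertex $c_{j^*}\cap c_{j+1}$. It drags exactly $W_j+u+a$ arcs. Afterwards every arc left in $Q_j$ joins $c_{j+1}$ to another side.

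The other branch crosses $\gamma$ alternately from the left and from the right. So the exit vertex is the vertex $c_{j+1}\cap c_{(j+1)^*+1}$ of $Q_{j+1}$. The new curve is therefore standard, with $W_{j+1}=W_j+u+a$.

Let $X_j$ be the intersection number with $c_j$ just before $t_j$. For large $j$,
$$X_{j+2k}=X_j+2W_j,\qquad u=X_j,\qquad a=X_{j^*+2k}.$$
Hence
$$X_{j+1+2k}-X_{j+1}=X_{j+2k}+X_j+2X_{j^*+2k}.$$
Passing to the limiting lamination gives equality in (1).

The two visits to a curl are consecutive, say $i$ and $i+1$. Equality gives $\rho_i=h(\rho_i)$, so $\rho_i=s_0$, and then $\rho_{i+1}=h(\lambda/s_0)$. Thus $\lambda=\Lambda_k$. ∎

## 3. Curves with small dilatation

### The examples for Theorem 1

Let $\alpha,\beta$ be standard generators for the once-punctured torus. For $k\ge2$, the curve $\alpha^2\beta^{k+1}$ fills and has $k$ self-intersections; see [WZ].

Let $\phi$ be the push along $\alpha$. Let $e_0,e_1$ bound an annular neighbourhood of $\beta$, labelled so that $\phi(e_0)=e_1$. Put $e_j=\phi^j(e_0)$. Consecutive curves are disjoint. The curves $e_{-1},e_1$ are obtained by moving $e_0$ across the marked point along the two complementary subarcs of $\alpha$, so they meet twice. Thus $i(e_j,e_{j+2})\le2$.

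With $r=k+1$, our class is conjugate to $(T_{e_0}T_{e_1}^{-1})^{\pm r}\phi^2$. Normalize its unstable lamination to have length $1$ in a fixed metric, and put $y_j=i(\mu,e_j)$. The usual upper bounds for intersection number and length under a multitwist give
$$\lambda y_{-1}\le C+2ry_{-1},\qquad \lambda y_{-2}\le C+2ry_{-2}+Cry_{-1},$$
$$\lambda\le C+Cr(y_{-1}+y_{-2}).$$
Suppose $\Delta=\lambda-2r>0$ and $r$ is large. The first two inequalities give $y_{-1}+y_{-2}\le C(\Delta^{-1}+r\Delta^{-2})$. The third bounds this sum away from zero. Hence $\Delta\le C\sqrt r$. ∎

### The examples for Theorem 2

Suppose a curve satisfies $j-j^*\ge k-1$ for all $j$. Puncture all its regions and put $\theta=\lambda^{1/(2k)}$. The sequence $x_j\theta^{-j}$ is periodic. Applying (1) with $j+1$ at a maximum of this sequence gives
$$\lambda-1\le(\lambda+1)/\theta+2\sqrt\lambda .$$
For large $\lambda$ this implies $\sqrt\lambda\log\lambda\le Ck$. Hence $\lambda\le Ck^2/\log^2k$. It remains to find such a filling curve on $S$ with $k\le Cm$.

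*Genus zero.* We may assume $n\ge5$. Take the standard shadow of the $(2,k)$ torus knot, with $k\in\{n-2,n-1\}$ odd. Here $j-j^*=k$. Puncture every region, except one $k$-gon when $k=n-1$. Lemma 3 applies.

*Positive genus.* Take squares labelled $0,\dots,4g+n-1$. Glue them horizontally in this cyclic order. Glue them vertically in the same cyclic order, except that $4i+1$ and $4i+2$ are interchanged for $0\le i\le g-2$.

Let $P_i$ be the lower left vertex of square $i$. If $v(i)$ is the square above $i$, the vertex identifications are $P_{v(i)+1}=P_{v(i+1)}$. The only nontrivial ones are
$$P_{4i+1}=P_{4i+2}=P_{4i+4}\qquad(0\le i\le g-2).$$
So the surface has genus $g$. The horizontal and vertical core curves cut it into quadrilaterals and $g-1$ twelve-gons.

Resolve their crossing in square $0$, respecting orientations. This gives one curve with $k=4g+n-1$ and $j-j^*\ge k-1$. The quadrilaterals around $P_0$ and $P_{v(0)+1}$ merge into a hexagon, and the region around $P_1$ loses two corners. Puncture $n$ regions, including the one around $P_1$ if $g=1$. Lemma 3 applies. ∎

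## 4. Relays

We turn to the lower bounds. Assume that $\gamma$ is primitive; powers are treated at the end.

**We may assume that $S$ has a puncture.** Suppose $S$ is closed, and let $f$ be the pseudo-Anosov representative. Its lift commuting with the deck group has a fixed point. Otherwise, the direction from $z$ to $\tilde f(z)$ would define a nowhere-zero vector field on $S$.

The image $o$ of this fixed point is not the pushed point, and $f$ acts trivially on $\pi_1(S,o)$. So $f$ is isotopic to the identity relative to $o$. It is therefore a point-push on $S\setminus\{o\}$, with the same dilatation, along a curve $\gamma'$ homotopic to $\gamma$ in $S$. The curve $\gamma'$ is primitive and filling, and $i(\gamma')\ge i(\gamma)$. Lower bounds for $\gamma'$ thus imply those for $\gamma$.

Now write $S=\mathbb H^2/G$, of finite area, with $G$ free. Make $\gamma$ a constant-speed geodesic of period $1$, and call its lifts *lines*. Let $\tilde F_t$ be the lift of a compactly supported pushing isotopy. Each lift of the marked point is a *particle* $y(t)$ moving along a line. Distinct particles never collide.

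A *relay* from $X$ to $Y$ during $[0,T]$ consists of particles $y_1,\dots,y_r$ and times
$$0\le s_1\le t_1\le s_2\le\dots\le s_r\le t_r\le T$$
such that
$$y_1(s_1)\in X,\qquad y_i(t_i)=y_{i+1}(s_{i+1}),\qquad y_r(t_r)\in Y.$$
The middle equalities are its *handoffs*. The relay is *minimal* if no proper subsequence of its particles forms such a relay, with any choice of times.

**Lemma 5.** Let $H_0,H_1$ be closed half-planes with disjoint closures in $\overline{\mathbb H^2}$. Suppose no particle lies on their boundaries at time $0$ or $T$. If there is a minimal relay from $H_0$ to $H_1$ with $r$ particles, then $\tilde F_T(\partial H_0)$ meets $\partial H_1$ at least $2^r$ times. This remains true after any homotopy that fixes ideal endpoints and avoids the particles.

*Proof.* Forget all other particles. This can only decrease the intersection number.

*Step 1: consequences of minimality.* The particles are distinct, so $t_i<s_{i+1}$. Consecutive particles lie on different lines, since otherwise the leading one could replace both. Moreover,
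$$y_i([0,t_i])\cap H_0=\emptyset\quad(i>1),\qquad y_i([s_i,T])\cap H_1=\emptyset\quad(i<r).\tag{2}$$
So $y_1$ leaves $H_0$ and $y_r$ enters $H_1$. We may take $s_1=0$ and $t_r=T$. Then $s_i<t_i$ for all $i$, since otherwise $y_i$ could be omitted. We also have:

$(*)$ If $i\ne j$ and $y_i(s)=y_j(t)$ with $s_i\le s\le t\le t_j$, then this coincidence is a handoff.

Indeed, the inequalities force $j>i$. If $j>i+1$, we get a shorter relay. If $j=i+1$, the two lines meet only once.

Enlarge the intervals $[s_i,t_i]$ slightly within $[0,T]$ to disjoint intervals $[s_i',t_i']$. By compactness, (2) and $(*)$ still hold with the enlarged intervals. The segments $\sigma_i=y_i([s_i',t_i'])$ form a chain: consecutive ones cross once, and the others are disjoint.

*Step 2: rescheduling.* Let $y_i$ perform its motion during $[0,s_i']$ on time, its motion during $[s_i',t_i']$ with delay $T$, and the rest with delay $2T$. It waits in between.

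This preserves the order in which two particles visit any common point. Indeed, suppose $y_i(s)=y_j(t)$ with $s<t$. By $(*)$, either this is a handoff, or $s<s_i'$, or $t>t_j'$. In each case the earlier visit is delayed no more than the later one.

Linear interpolation of the visiting times therefore gives a homotopy without collisions. So the two motions define the same braid, and the same homeomorphism up to isotopy.

By (2), the first phase can be supported away from $H_0$, and the last away from $H_1$. They do not affect the intersection number. What remains is to push along $\sigma_1,\dots,\sigma_r$, one after another.

*Step 3: counting.* Support these pushes in thin neighbourhoods of the segments. Let $\delta_i$ be the image of $\partial H_0$ after $i$ pushes. Put $\kappa_i=\sigma_{i+1}$ for $i<r$, and $\kappa_r=\partial H_1$.

We claim that $\delta_i$ meets $\kappa_i$ in $2^i$ points. We also claim that each subarc between consecutive intersections bounds, together with a segment of $\kappa_i$, a disc containing one of $y_1,\dots,y_i$. Both ends of such a subarc lie on the same side of $\kappa_i$, because $\kappa_i$ separates a thin neighbourhood of $\partial H_0\cup\sigma_1\cup\dots\cup\sigma_i$.

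The claims are clear for $i=1$. The next push turns each intersection point into a finger around $y_{i+1}$, which crosses $\kappa_{i+1}$ twice. The new subarcs are of two kinds. The fingertips enclose $y_{i+1}$. The others are old subarcs prolonged along $\sigma_{i+1}$, and they still enclose their old particles. This proves the claims.

So $\delta_r$ and $\partial H_1$ form no empty bigon, and the bigon criterion finishes the proof. ∎

Let $c$ be a geodesic from cusp to cusp, not necessarily simple. Call its lifts *walls*. The group $G$ acts freely on them. Choose the origin of time so that $\gamma(0)\notin c$, and fix a wall $D_0$.

Suppose we have distinct walls $D$ whose closures miss that of $D_0$. For each, suppose there is a minimal relay during $[0,N]$, with $r(D)$ particles, between the disjoint half-planes bounded by $D_0$ and $D$. Lemma 5 gives
$$\sum_D2^{r(D)}\le i(f^Nc,c)=O(\lambda^N).\tag{3}$$
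Lengthening the time interval by a bounded amount changes only the implied constant.

**Corollary 6.** The number of particles reachable from a given particle by relays during $[0,N]$ is $O(\lambda^N)$.

*Proof.* Take $c$ simple. Extend the relays backwards to a fixed wall $D_0$, and forwards to a fixed time at which $\gamma$ crosses $c$. Distinct final particles then lie on distinct walls.

Each relay meets $O(N)$ walls. The walls ending at a given cusp are ordered like $\mathbb Z$, so only $O(N)$ of the final walls can share an endpoint with $D_0$. For the others, pass to minimal relays and apply (3). ∎

## 5. The Euler characteristic bound

Form a graph from the parameter circle of $\gamma$ by adding one chord for each self-intersection. If chord endpoints coincide, separate them by short edges mapping to points. Since $\gamma$ fills, the fundamental group of this graph maps onto $G$, which has rank $m+1$. So $G$ is generated by $\gamma$ and one element $\delta_q$ for each chord $q$.

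**Lemma 7.** Some $m$ chords, together with the circle, form a $\pi_1$-injective subgraph.

*Proof.* By the Malcev–Neumann theorem, $\mathbb ZG$ embeds in a division ring $\mathcal D$. The Fox derivatives define a map $\partial:G\to\mathcal D^{m+1}$ with $\partial(uv)=\partial u+u\,\partial v$. It sends a free basis to the standard basis, and it vanishes only at $1$.

For any subgroup, the left span of its image is spanned by the images of any generating set. So $\partial\gamma$ and the $\partial\delta_q$ span $\mathcal D^{m+1}$. Extend $\partial\gamma\ne0$ to a basis using $m$ of the $\partial\delta_q$.

The corresponding $m+1$ elements generate a free group that cannot be generated by fewer elements. Since free groups of finite rank are Hopfian, they form a free basis of it. ∎

Index the successive passages through endpoints of these chords by $j\in\mathbb Z$, with $2m$ passages per period and $j=0$ the first after time $0$. In this section, $j^*$ is the most recent passage through the other end of the same chord.

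Consider itineraries starting just before passage $0$. At each passage, an itinerary either continues or jumps to just after the next passage through the other end of the chord. Let $Z_j$ count the itineraries arriving just before passage $j$. Then
$$Z_0=1,\qquad Z_j=0\ \ (j<0),\qquad Z_{j+1}=Z_j+Z_{j^*}\ \ (j\ge0).$$

Each itinerary lifts to a relay. Distinct itineraries are distinct reduced paths in the graph of Lemma 7, so they end at distinct particles. Corollary 6 gives
$$\log Z_{2mN}\le N\log\lambda+O(1).$$

Put $u_j=\log(Z_j/Z_{j^*})$ for $2m\le j<2mN$. Each step $[i,i+1]$ lies in exactly one interval $[j^*,j]$ for each chord. Therefore
$$\sum u_j\le m\log Z_{2mN}.$$
The recurrence also gives
$$\log Z_{2mN}\ge\sum\log(1+e^{-u_j}).$$
The function $\log(1+e^{-u})$ is convex and decreasing. Apply Jensen's inequality, divide by $N$, and let $N\to\infty$. This gives
$$\log\lambda\ge2m\log(1+\lambda^{-1/2}).$$
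In particular $(1+\sqrt\lambda)\log\sqrt\lambda\ge m$, which gives the stated asymptotic bound. Taking a power of $\gamma$ increases $\lambda$, so Theorem 2 follows. ∎

## 6. The linear lower bound

Choose an essential ideal arc $c$ crossing $\gamma$ as few times as possible, say $d\ge1$ times. We may take $c$ simple. Indeed, if $c=c_1c_2c_3$ with $c_2$ a loop, then one of $c_1c_3$ and $c_1\bar c_2c_3$ is essential and has fewer self-crossings.

Make $c$ geodesic and use its lifts as walls. Each wall meets exactly $d$ lines. Any two parabolic fixed points are separated by at least $d$ lines.

### 6.1. Relays without cancellation

**Proposition 8.** $\lambda\ge2k+3-2d$.

*Proof.* Take as *letters* the $G$-orbits of ordered pairs of adjacent walls. The sequence of walls from $D$ to $D'$ spells a word. Since $G$ acts freely on walls, this word and either end determine the other end.

A line spells a periodic word. Its least period is $d$, because $\gamma$ is primitive. Let $w$ be the lexicographically least cyclic shift of one period. As a Lyndon word, $w$ is *unbordered*: no nonempty proper suffix is a prefix [Lo].

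Call the walls at which a line begins a copy of $w$ its *gates*. All particles pass gates simultaneously, once per period.

Call a crossing of two lines *good* if neither line meets a gate of the other. Only $d-1$ other lines meet a given gate. So the number $k'$ of good self-intersections is at least $k-d+1$.

Between consecutive gate times, allow a relay either no handoff or one handoff at a good crossing. The first choice spells $w$. We claim that each of the others spells a word
$$\tau=uxv\tag{4}$$
with the following properties:

- $u$ is a proper prefix of $w$, and $v$ is a proper suffix of $w$; either may be empty;
- $x$ is a letter, and $ux$ is not a prefix of $w$;
- $\tau$ is not a suffix of $w$.

To see this, let the relay run from a gate $D$ of a line $B$ to a gate $D'$ of a line $A$. Every wall between $D$ and $D'$ meets $B$ or $A$. Those meeting $B$ form an initial segment. By goodness, this segment contains neither $D'$ nor the next gate of $B$. It spells $u$, and $x$ is the following letter. Those meeting $A$ form a final segment containing neither $D$ nor the previous gate of $A$. This gives the remaining properties.

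The word determines $D'$, hence the new particle and the crossing. So there are $k'$ distinct words of the form (4).

*These words and $w$ generate a free semigroup.* We use the Sardinas–Patterson argument. Compare two factorizations of one word whose first factors differ. One first factor is a proper prefix of the other. Both must have the form (4), with the same $ux$. So the overhang $z$ is a nonempty proper suffix of $w$.

Let $\tau$ be the next factor on the shorter side. It cannot equal $z$. If it is shorter than $z$, the new overhang is a suffix of $z$. If it is longer, then $z$ is a prefix of $\tau$ but not of $w$. So $\tau$ has the form (4), $z$ begins with $ux$, and the new overhang is a suffix of $v$. In both cases the overhang is again a nonempty proper suffix of $w$. The two factorizations can never end together, a contradiction.

*These relays are minimal.* The gates they pass are nested. Each intermediate particle passes a gate that neither neighbouring line meets, so nonconsecutive lines are disjoint. Also, only the first line meets the initial half-plane, and only the last meets the final one.

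Begin all relays with a fixed number of periods without handoffs, so that the initial and final walls have disjoint closures. Follow these by $N$ arbitrary periods. Distinct choices give distinct final walls, and each handoff contributes a factor $2$ in (3). Thus $(1+2k')^N=O(\lambda^N)$. ∎

### 6.2. Bounding $d$

Put an end of $c$ at $\infty$ in the upper half-plane, with stabilizer generated by $b(z)=z+1$. The lines are semicircles. Let $M$ be their largest Euclidean diameter, and put $\bar M=\lceil M\rceil$.

**Lemma 9.** $d\le2+\sqrt{8k\bar M}$.

*Proof.* Perturb $\gamma$ slightly to remove triple points. Define the *depth* of a point as the number of lines that separate it from $\infty$ without passing through it. Along a line, the depth changes by one across each crossing, and it tends to infinity in both directions.

Let $R=\lceil d/2\rceil-1$. Two crossings of depth less than $R$ can be related only by an element of $\langle b\rangle$. Otherwise, two distinct parabolic points would be separated by at most $2(R-1)+2<d$ lines.

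A vertical wall meets lines at depths $0,1,\dots,d-1$. Each $\langle b\rangle$-orbit of lines meets it at most $\bar M$ times. So for $0\le j\bar M<R$ we can choose lines $A_j$, in distinct orbits, such that $A_j$ reaches depth at most $j\bar M$.

The line $A_j$ has at least $2(R-j\bar M)$ crossings of depth less than $R$. Each self-intersection is counted at most twice, so
$$k\ge\sum_{j\ge0}\max(R-j\bar M,0)\ge\frac{R^2}{2\bar M}.$$
Finally, $d\le2R+2$. ∎

### 6.3. Deep cusp excursions

**Proposition 10.** Suppose $M>4$. There is an integer $K\ge1$ such that:

1. $k\le M+CK^3$;
2. $\lambda\ge K'(M-CK')$ for every integer $1\le K'\le K$;
3. $\lambda\ge2M-C$.

*Proof.* By Shimizu's lemma, the horoball $\operatorname{Im}z>1$ is disjoint from its image under any $h\in G\setminus\langle b\rangle$, and
$$|h(z)-h(\infty)|\,|z-h^{-1}(\infty)|\le1.\tag{5}$$

Let $A$ be a line of diameter $M$. After a reflection, assume it is directed from left to right. Write $\gamma\in G$ for the translation along it. Let a particle $y$ reach its top at time $t_*$, and let $J$ be the time interval during which $y$ has height greater than $2$. The length of $J$ is less than $1$.

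For $1\le j\le M-4$, the lines $A$ and $b^{-j}A$ cross at height $\frac12\sqrt{M^2-j^2}>2$. The particle $y$ passes this crossing before $t_*$, and $b^{-j}y$ passes it afterwards. So a handoff from $y$ to $b^{-j}y$ is possible within $J$.

Call a self-intersection *outer* if neither of its times lies in $J+\mathbb Z$. It allows a handoff during $(t_*,t_*+1)$ from $y$ to a particle whose position at time $t_*+1$ is $\tau\,y(t_*)$, for some $\tau\in G$. The line $\tau A$ crosses $A$, and distinct outer crossings give distinct $\tau$.

Let $K$ be the number of double cosets $\langle b\rangle h\langle b\rangle\ne\langle b\rangle$ that contain $\gamma$ or one of these $\tau$.

*Proof of 1.* Let $k_0$ be the number of outer crossings. Every other crossing is represented by $A\cap B$, for some line $B$, at height greater than $2$. Fewer than $M$ of these have $B\in\langle b\rangle A$.

Any other orbit $\langle b\rangle B$ that occurs has diameter $M_B>4$ and contributes at most $2\lceil M_B\rceil$ crossings. It also supplies $\lfloor M_B-2\rfloor$ outer crossings $B\cap b^jB$ above height $1$. These are all distinct in $S$. Hence $k\le M+7k_0$.

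Let $M'$ be the largest diameter of a line outside $\langle b\rangle A$. If $M'>4$, the handoffs within the corresponding excursion give $\tau=\hat b^{\,j}\gamma$ for $1\le j\le M'-2$. Here $\hat b$ is a parabolic fixing neither $\infty$ nor $\gamma(\infty)$. The lower left matrix entry of $\hat b^{\,j}\gamma$ is therefore a nonconstant affine function of $j$. Its absolute value depends only on the double coset. Thus $M'\le CK$.

Discard the at most four outer crossings represented by $A\cap b^jA$. For each remaining $\tau$, the line $\tau A$ crosses $A$ and has diameter at most $M'$. One endpoint of $A$ is at distance more than $1$ from $\tau^{-1}(\infty)$. By (5), $\tau(\infty)$ is then within $1$ of an endpoint of $\tau A$, and so within $M'+1$ of an endpoint of $A$. The same holds for $\tau^{-1}(\infty)$.

Each double coset therefore contains at most $C(M'+1)^2$ of these elements. So $k_0\le CK^3$, which proves 1.

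*Proof of 2.* Choose $\tau_1,\dots,\tau_{K'}$ among $\gamma$ and the elements above, in distinct nontrivial double cosets. The points $\xi_q=\tau_q(\infty)$ are distinct modulo $1$. Put $\Xi=\bigcup_q(\xi_q+\mathbb Z)$ and
$$E_q=\tau_q^{-1}\big(\{\infty\}\cup\{\xi\in\Xi:0<|\xi-\xi_q|\le1\}\big).$$
Then $|E_q|\le2K'+1$. Consider the words
$$h=\tau_{q_1}b^{-j_1}\tau_{q_2}\cdots b^{-j_{N-1}}\tau_{q_N}$$
with $1\le j_i\le M-4$ and $\operatorname{dist}(\xi_{q_{i+1}}-j_i,E_{q_i})\ge3$. Each step has at least $K'(M-CK')$ choices. Each word is realized by a relay of duration $N$.

Put $z=\tau_{q_1}^{-1}h(\infty)$. By induction on $N$, using (5), the point $z$ is either $\infty$ or at distance more than $2$ from $E_{q_1}$, and $|h(\infty)-\xi_{q_1}|\le\frac12$.

Suppose that $b^ih(\infty)=b^{i'}h'(\infty)$ for two such words, with $(i,q_1)\ne(i',q_1')$. Then $\xi_{q_1}+i$ and $\xi_{q_1'}+i'$ are distinct and at most $1$ apart. So $\psi=\tau_{q_1'}^{-1}b^{i-i'}\tau_{q_1}$ satisfies
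$$\psi(z)=z',\qquad\psi^{-1}(\infty)\in E_{q_1},\qquad\psi(\infty)\in E_{q_1'}.$$
This contradicts (5).

Cancelling factors from the left now shows that distinct words of the same length give distinct elements of $G$. Corollary 6 proves 2.

*Proof of 3.* Let $\Omega,\Omega'$ be the closed half-discs of radius $1$ centred at $\gamma(\infty)$ and $\gamma^{-1}(\infty)$. By (5), $\gamma$ maps the complement of $\Omega'$ into the interior of $\Omega$. For at least $M-C$ integers $j\in[1,M-4]$ we have, including ideal points,
$$b^{-j}(\Omega\cup A)\cap\Omega'=\emptyset,\qquad b^jA\cap\Omega=\emptyset .$$

Choose such integers $j_1,\dots,j_{N+1}$, with $j_1$ fixed. Put
$$h_i=\gamma b^{-j_1}\cdots\gamma b^{-j_i},\qquad L_i=h_iA,\qquad\Omega_i=h_i\Omega.$$
Then $\Omega_{i+1}\cup L_{i+1}$ lies in the interior of $\Omega_i$, while $L_{i-1}$ misses $\Omega_i$. In particular, nonconsecutive lines $L_i$ are disjoint.

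The relay along $L_0,\dots,L_{N+1}$ runs from the complement of $\Omega_1$ to $\Omega_N$. Any minimal subrelay must use all of $L_1,\dots,L_N$.

The endpoints of $\partial\Omega$ are parabolic points, so we may apply (3) with its translates as walls. The elements $b$ and $\gamma$ do not commute, so they generate a free group of rank two. Hence distinct choices of $j_2,\dots,j_N$ give distinct walls $\partial\Omega_N$. When $M>C$ we obtain $2^N(M-C)^{N-1}=O(\lambda^N)$, which proves 3. ∎

### 6.4. Completion of Theorem 1

We may assume that $k$ is large. There are three cases.

- If $M\le3k^{3/4}$, Proposition 8 and Lemma 9 give $\lambda\ge2k-Ck^{7/8}$.
- If $M>3k^{3/4}$ and $K\le k^{1/4}$, parts 1 and 3 of Proposition 10 give $\lambda\ge2k-Ck^{3/4}$.
- If $M>3k^{3/4}$ and $K>k^{1/4}$, part 2 with $K'=\lceil k^{1/4}\rceil$ gives $\lambda\ge2k$.

Finally, let $\gamma=\delta^r$ with $\delta$ primitive and $r\ge2$. Taking parallel copies gives $k\le r^2(i(\delta)+1)$. The primitive case and Theorem 2 give $\lambda_\delta\ge\max\{2,i(\delta)/C\}$. So $\lambda_\gamma=\lambda_\delta^r\ge2k$ for all but finitely many pairs $(r,i(\delta))$. Enlarging $C$ covers these. ∎
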